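\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,geometry}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cP{{\mathcal P}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\otau{\overline\tau}
\def\orho{\overline\rho}

\begin{document}

\title{Existence of the harmonic measure for random walks in stationary planar environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the laws $\nu$ on $(0,\infty)$ such that the harmonic measure from infinity exists for every stationary ergodic family of conductances on $\Z^2$ with marginal $\nu$. The condition is the divergence of two series, one for each tail of $\nu$. It holds when the conductances and their inverses have a finite moment of order $1/3$, and neither exponent can be lowered. The first series alone decides whether positive harmonic functions must be constant. The walk may be transient, and this case is treated with Fomin's identity.
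\end{abstract}

\maketitle

\section{Introduction and results}

Start a random walk far from a finite set $A$ and condition it to visit $A$. When the law of the entrance point converges as the starting point recedes, the limit is called the harmonic measure of $A$ from infinity. For the simple random walk on $\Z^d$, $d\ge2$, see \cite[chapter 2]{Law}.

Boivin and Rau \cite{BR} showed that this limit persists in disordered media. Their Theorem I gives it on transient weighted graphs with a weak Harnack inequality, which covers i.i.d.\ conductances on $\Z^d$ for $d\ge3$. Their Theorem II gives it on the supercritical percolation cluster of $\Z^2$, and they also treat uniformly elliptic conductances on $\Z^2$. This paper is about the planar statement. We give up independence and ellipticity, and we find exactly what must then be assumed about the law of one conductance.

Two lines of work bear on the question. The first concerns spanning trees. The harmonic measure exists on a recurrent weighted graph whose uniform spanning tree has one end \cite[section 14]{BLPS}. Building on \cite{BvE}, van Engelenburg and Hutchcroft \cite{vEH} proved that this is the case for every one-ended recurrent unimodular random graph with unit conductances. They point out that their theorem fails for weighted graphs, because of edges with very small conductance. See also the survey \cite{NP}.

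The second is the regularity theory for ergodic conductances with $\E[a^p]+\E[a^{-q}]<\infty$. Andres, Deuschel and Slowik proved a Harnack inequality when $1/p+1/q<2/d$ \cite{ADS16} and studied the planar potential kernel \cite{ADS20}. Bella and Sch\"affner \cite[Theorem 2]{BS} obtained the decay of oscillations on $\Z^2$ for $p=q=1$, which is the weakest hypothesis of this kind that we know of. A finite mean is also what allows the entropy method \cite{BC,BDKY} to be applied, and on $\Z^2$ it forces recurrence. The threshold found here lies well below the first moment. There the walk can be transient, and the environment seen from the walker has an infinite reversible measure.

Several of our tools are classical: Fomin's identity \cite{Fom}, Moser's logarithmic energy estimate, the counting argument of Burton and Keane \cite{BK}, and the tree separators of Lipton and Tarjan \cite{LT}. The link between bounded harmonic functions and disjoint walks in the plane appears in \cite{BCG}, and related constraints on stationary planar forests in \cite{GS}. Our counterexample is built on a one-ended tree and its dual. Stationary trees were used for other counterexamples in \cite{BZZ,HM}, and by Bou-Rabee \cite[Theorem 1.5(b)]{Bou} to produce stationary harmonic functions for degenerate planar conductances. The Hamiltonian path that we use is an orbit equivalence between $\Z^2$ and $\Z$ of the kind studied in \cite{DKLT}.

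The letters $c$ and $C$ stand for positive constants whose values are not tracked. We write $s\wedge t$ and $s\vee t$ for the smaller and the larger of $s$ and $t$.

\subsection{Reversible random walks}

Give each nearest-neighbour edge $e=\{x,y\}$ of $\Z^2$ a conductance $a(e)=a(x,y)\in(0,\infty)$, and put $\pi(x):=\sum_{y\sim x}a(x,y)$. The random walk $(X_k)$ steps from $x$ to $y$ with probability $a(x,y)/\pi(x)$. Its law from $x$ is $P_x$. We set
$$\tau_A:=\inf\{k\ge1;\ X_k\in A\},\qquad \otau_A:=\inf\{k\ge0;\ X_k\in A\},$$
$$\Delta u(x):=\sum_{y\sim x}a(x,y)(u(y)-u(x)),\qquad \cE(u):=\sum_e a(e)|\nabla u(e)|^2,$$
where $|\nabla u(e)|:=|u(x)-u(y)|$. A function is \emph{harmonic} where $\Delta u=0$ and \emph{superharmonic} where $\Delta u\le0$. The cone of positive harmonic functions on $\Z^2$ is denoted by $\cH$. For $h\in\cH$, the \emph{$h$-transform} is the walk with conductances $a(x,y)h(x)h(y)$.

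The \emph{Green function} $g(x,y):=\pi(y)^{-1}\sum_{k\ge0}P_x(X_k=y)$ is symmetric. In the transient case
\begin{equation}\label{green}
g(x,y)=P_x(\otau_y<\infty)\,g(y,y),\qquad g(y,y)\ge1/\pi(y),
\end{equation}
and $\cE(\eta)\ge\eta(x)^2/g(x,x)$ for finitely supported $\eta$. We refer to \cite{LP,Woe} for such standard facts.

Let $\Lambda_n:=[-n,n]^2\cap\Z^2$ and let $C_n:=\Lambda_n\setminus\Lambda_{n-1}$, a cycle with $8n$ vertices. For a box $B$, the set $\partial B$ consists of the vertices outside $B$ with a neighbour in $B$. It is ordered counterclockwise. A \emph{face} is a unit square of the lattice, and a \emph{triangle} is a counterclockwise triple of corners of one face. The \emph{dual graph} has the faces as vertices, and the dual edge crossing $e$ has conductance $1/a(e)$. It is again a weighted copy of $\Z^2$.

An \emph{environment with marginal $\nu$} is a random family of conductances whose law $\P$ is invariant and ergodic under the translations of $\Z^2$, and such that every $a(e)$ has law $\nu$. Its dual has marginal $\nu^*$, the image of $\nu$ under $t\mapsto1/t$.

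\subsection{Results on the existence of the harmonic measure}

For a finite nonempty set $A$ and $y\in A$, let $H_A(x,y):=P_x(\tau_A<\infty,\ X_{\tau_A}=y)$ and $\overline H_A(x,y):=H_A(x,y)/P_x(\tau_A<\infty)$. We say that \emph{the harmonic measure exists} if the limit
\begin{equation}\label{limit}
{\bf H}_A(y):=\lim_{|x|\to\infty}\overline H_A(x,y)
\end{equation}
exists for all such $A$ and $y$.

\begin{defn}
For a probability measure $\nu$ on $(0,\infty)$ and $0<u<1$, let
$$Q_\nu(u):=\inf\{t\ge0;\ \nu((t,\infty))\le u\},\qquad m_\nu(u):=\int_u^1Q_\nu(v)\,dv,\qquad S(\nu):=\sum_{n\ge2}\frac{n}{m_\nu(1/n)}.$$
\end{defn}

Thus $m_\nu(u)$ is what remains of the mean of $\nu$ once the top fraction $u$ is discarded.

\begin{mainthm}\label{thmI}
Let $\nu$ be any probability measure on $(0,\infty)$. The harmonic measure exists almost surely in every environment with marginal $\nu$ if and only if
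$$S(\nu)=\infty\quad\hbox{and}\quad S(\nu^*)=\infty.$$
If $S(\nu)<\infty$ there is a transient counterexample, and if $S(\nu^*)<\infty$ there is a recurrent one.
\end{mainthm}

\begin{cor}
The harmonic measure exists almost surely in every environment such that
$$\E[a(e)^{1/3}]+\E[a(e)^{-1/3}]<\infty.$$
More generally, it is enough that the tails of $a(e)$ and of $1/a(e)$ be $O(t^{-1/3}(\ln t)^{\beta})$ with $\beta=1/3$. For each $\beta>1/3$ this is false, both among environments with $a\ge1$ and among those with $a\le1$.
\end{cor}

Indeed, a tail of order $t^{-1/3}(\ln t)^\beta$ gives $m_\nu(1/n)$ of order $n^2(\ln n)^{3\beta}$.

The transient half of Theorem \ref{thmI} is a Liouville theorem. It puts no restriction on the small conductances.

\begin{mainthm}\label{thmII}
For a probability measure $\nu$ on $(0,\infty)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $S(\nu)=\infty$.
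\item In every environment with marginal $\nu$, almost surely all positive harmonic functions are constant.
\item In every environment with marginal $\nu$, almost surely all bounded harmonic functions are constant.
\end{enumerate}
\end{mainthm}

The main step towards Theorem \ref{thmII} also limits the way in which (\ref{limit}) can fail. It uses the following condition, which holds as soon as $\nu$ has a finite moment of some positive order:
\begin{equation}\label{poly}\tag{{\bf P}}
\hbox{there is $b\ge1$ such that }\ \nu((n^b,\infty))\le n^{-3}\ \hbox{ for infinitely many integers } n.
\end{equation}

\begin{mainthm}\label{thmIII}
In any environment the following statements hold almost surely.
\begin{enumerate}[(a)]
\item The bounded harmonic functions form a space of dimension at most two.
\item Under \eqref{poly}, the span of $\cH$ has dimension at most two.
\item If \eqref{poly} holds or the walk is recurrent, then for each finite $A$ the limit points of $\overline H_A(x,\cdot)$ as $|x|\to\infty$ lie on a line segment.
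\end{enumerate}
\end{mainthm}

\begin{rem}\rm
Transience does occur when both series diverge. Let $1/3\le\alpha<1$ and let $\zeta_1,\zeta_2$ be independent uniform $2$-adic integers. Give conductance $2^{k/\alpha}$ to the edges of column $x$, where $k$ is the $2$-adic valuation of $x-\zeta_1$, and treat the rows in the same way with $\zeta_2$. The tail of $a(e)$ is of order $t^{-\alpha}$. A line of level $k$ meets a line of level $k+1$ every $2^{k+2}$ steps, so there is an infinite path of finite resistance.
\end{rem}

All our counterexamples rely on dependence. For comparison we include the following statement, which allows vanishing conductances and contains Theorem II of \cite{BR}. Its proof is a classical length--area argument.

\begin{prop}\label{iid}
Let the $a(e)$ be i.i.d.\ in $[0,\infty)$ with $\P(a(e)>0)>1/2$. Then almost surely the harmonic measure exists on the infinite cluster of edges with positive conductance.
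\end{prop}

Section \ref{harm} collects deterministic facts on positive harmonic functions. Section \ref{transient} deals with transient graphs. Section \ref{recurrent} treats recurrent graphs by duality, constructs the counterexamples and completes the proofs of the theorems. The key planar estimate, proposition \ref{count}, is proved in the last section.

\section{Positive harmonic functions}\label{harm}

In this section the conductances are fixed. Every $h\in\cH$ satisfies
\begin{equation}\label{hit}
h(x)\ge P_x(\otau_y<\infty)\,h(y).
\end{equation}
So the \emph{Harnack distance}
$$\rho(x,y):=\sup_{h\in\cH}\Big|\ln\frac{h(y)}{h(x)}\Big|$$
is a finite pseudometric. For an edge $e=\{x,y\}$ we put $\orho(e):=\rho(x,y)\wedge1$.

We will often use the following compactness property. If $h_N$ is positive and harmonic in $\Lambda_N$, then a subsequence of $h_N/h_N(0)$ converges pointwise to an element of $\cH$. In particular $\rho$ is the decreasing limit of the corresponding suprema in large boxes, so it is a measurable function of the conductances. The same applies to the supremum in definition \ref{good} below.

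If the walk is transient, the last exit decomposition of the $h$-transform shows that every $h\in\cH$ can be written as
\begin{equation}\label{balayage}
h=\sum_{v\in C_n}c_v\,g(\cdot,v)\quad\hbox{on }\Lambda_n,\qquad\hbox{with } c_v\ge0 .
\end{equation}

\begin{lem}\label{cacc}
If $u$ is positive and superharmonic and $\eta$ has finite support, then
$$\sum_{e=\{x,y\}}a(e)\big(\eta(x)^2+\eta(y)^2\big)\big(|\nabla\ln u(e)|\wedge1\big)^2\le18\,\cE(\eta).$$
\end{lem}

\begin{proof}
Write $s=u(y)/u(x)$. Summation by parts gives
$$0\le-\sum_x\frac{\eta(x)^2}{u(x)}\Delta u(x)=\sum_{e}a(e)\Big[(\eta(x)-\eta(y))^2-\big(s^{1/2}\eta(x)-s^{-1/2}\eta(y)\big)^2\Big].$$
If the two squares are added instead of subtracted, the sum is therefore at most $2\cE(\eta)$. The sum of the two squares is a quadratic form in $(\eta(x),\eta(y))$ with trace $(s+1)^2/s$ and determinant $(s-1)^2/s$. Its least eigenvalue is at least $(s-1)^2/(s+1)^2\ge(|\ln s|\wedge1)^2/9$.
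\end{proof}

\begin{lem}\label{euler}
Given $K$ disjoint finite connected subsets of $\Z^2$, at most $2K$ faces have corners in three different subsets.
\end{lem}

\begin{proof}
Suppose that there are $F$ such faces. Contract each subset, place a vertex in each of these faces and join it to three subsets that the face touches. The result is a simple bipartite planar graph, so $3F\le2(F+K)$.
\end{proof}

For a box $B$ and $y\in\partial B$, let $k_y(x):=P_x(X_{\otau_{\partial B}}=y)$. These functions are positive and harmonic in $B$, and on $B$ each $h\in\cH$ is a positive combination of them. Wilson's algorithm produces a random spanning forest of $B\cup\partial B$ with one tree rooted at each point of $\partial B$. Its law does not depend on the order in which the walks are launched \cite[section 4.1]{LP}. In terms of this forest, Fomin's identity \cite[section 7]{Fom} reads
$$\det\big(k_{y_j}(x_l)\big)_{j,l\le3}=\sum_\sigma{\rm sgn}(\sigma)\,P\big(\hbox{the root of $x_l$ is $y_{\sigma(l)}$ for }l=1,2,3\big)$$
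for distinct $x_l\in B$ and distinct $y_j\in\partial B$.

Let $(x_1,x_2,x_3)$ be a triangle in $B$ and let $y_1,y_2,y_3$ be in counterclockwise order. Three disjoint paths from a face to $\partial B$ preserve the cyclic order, and the cyclic permutations of three points are even. Hence
\begin{equation}\label{fomin}
\det\big(k_{y_j}(x_l)\big)=P\big(\hbox{the roots of $x_1,x_2,x_3$ are $y_1,y_2,y_3$ in some order}\big)\ge0 .
\end{equation}
This also applies to the transform of the walk in $B$ by $h=\sum_yc_yk_y$, where the $c_y\ge0$ are not all zero. One then replaces $k_y$ by $c_yk_y/h$.

\begin{lem}\label{three}
Suppose that there are three linearly independent bounded harmonic functions. Then for some triangle, three independent walks started from its vertices have disjoint ranges with positive probability.
\end{lem}

\begin{proof}
The walk is transient. Bounded harmonic functions correspond to bounded shift-invariant functions of the path, so there are three disjoint invariant events $I_i$ of positive probability. The sets $V_i:=\{x;\ P_x(I_i)>1/2\}$ are disjoint, and by L\'evy's zero-one law the walk eventually stays in $V_i$ on the event $I_i$. Choose a point from which the walk stays in $V_i$ forever with positive probability, and a box $\Lambda_n$ containing these three points. Decomposing at the last visit to $\Lambda_n$, we find $z_i\in C_n\cap V_i$ from which the walk has positive probability to stay in $V_i\setminus\Lambda_n$ at all positive times.

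Split $C_n$ into three arcs $A_i\ni z_i$. One of them, say $A_1$, contains a vertex which is not a corner of $\Lambda_n$. Then $A_1\cup\Lambda_{n-1}$, $A_2$ and $A_3$ are disjoint and connected. An edge of $C_n$ joins $A_2$ to $A_3$, and the face of $\Lambda_n$ along this edge has a corner in each of the three sets. With positive probability, the walks from these corners go to $z_1,z_2,z_3$ inside their own sets and then stay in $V_i\setminus\Lambda_n$.
\end{proof}

For a triangle $T=(x_1,x_2,x_3)$ and positive functions $h_1,h_2,h_3$, put
$$J_T(h_1,h_2,h_3):=\det\big(h_j(x_l)/h_j(x_1)\big)_{j,l\le3}.$$
This is twice the signed area spanned by the three points $\big(h_j(x_2)/h_j(x_1),\,h_j(x_3)/h_j(x_1)\big)$ of the plane.

\begin{defn}\label{good}
Let $0<\delta<1$. A face is \emph{$\delta$-good} if $g(x,x)\le1/\delta$ and $\rho(x,x')\le1/\delta$ for all its corners $x,x'$, and if one of its triangles $T$ satisfies $\sup_{h_1,h_2,h_3\in\cH}J_T(h_1,h_2,h_3)>\delta$.
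\end{defn}

\begin{lem}\label{exists}
If the span of $\cH$ has dimension at least three, then some face is $\delta$-good for some $\delta$.
\end{lem}

\begin{proof}
The walk is transient, so only the condition on $J_T$ needs proof. Let $h$ be the sum of three independent elements of $\cH$. Their quotients by $h$ are bounded and harmonic for the $h$-transform. Lemma \ref{three} gives a triangle $T=(x_1,x_2,x_3)$ from which three $h$-transformed walks are disjoint with probability $\kappa>0$. In any box $B$ containing $T$, start Wilson's algorithm with these walks. With $k^h_y:=h(y)k_y/h$, formula (\ref{fomin}) gives
$$\kappa\le\sum\det\big(k^h_{y_j}(x_l)\big)=\frac{h(x_1)^2}{h(x_2)h(x_3)}\sum J_T(k_{y_1},k_{y_2},k_{y_3})\prod_{j=1}^3k^h_{y_j}(x_1),$$
where the sums run over the three-point subsets of $\partial B$, listed counterclockwise. The products add up to at most $1$. So some triple has $J_T\ge\kappa h(x_2)h(x_3)/h(x_1)^2$. Let $B$ grow and use compactness.
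\end{proof}

The next proposition says that good faces are rare, however small the conductances may be. Its proof occupies section \ref{proofcount}.

\begin{prop}\label{count}
For $0<\delta<1$ and $b\ge1$ there is $C=C(\delta,b)$ with the following property. If $n\ge2$ and $\pi\le n^b$ on $\Lambda_n$, then at most $Cn^{7/4}(\ln n)^4$ faces of $\Lambda_n$ are $\delta$-good.
\end{prop}

\section{Proofs for transient graphs}\label{transient}

We begin with a standard piece of Martin boundary theory. The weak Harnack inequality of \cite{BR} is equivalent, by compactness, to the condition on $\cH$ that appears in it.

\begin{prop}\label{martin}
Suppose that the walk is transient. Let $g_A$ be the restriction of $g$ to $A\times A$. Every limit point of $\overline H_A(x,\cdot)$ as $|x|\to\infty$ is proportional to $g_A^{-1}(h|_A)$ for some $h\in\cH$. The harmonic measure exists if and only if all elements of $\cH$ are constant, and then ${\bf H}_A(y)$ is proportional to $e_A(y):=\pi(y)P_y(\tau_A=\infty)$.
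\end{prop}

\begin{proof}
The matrix $g_A$ is positive definite, and $g_Ae_A=1$ by the last exit decomposition. For $x\notin A$ and $z\in A$,
\begin{equation}\label{entrance}
g(x,z)=\sum_{y\in A}H_A(x,y)\,g(y,z).
\end{equation}
Any sequence of points $x$ going to infinity has a subsequence along which $g(x,\cdot)/g(x,0)$ tends to some $h\in\cH$. Along it, $H_A(x,\cdot)/g(x,0)$ tends to $g_A^{-1}(h|_A)$, whose total mass is $\sum_Ae_Ah>0$. This gives the first assertion, and the existence and value of ${\bf H}_A$ when $h$ must be constant.

Conversely, suppose that the harmonic measure exists. By (\ref{entrance}) with $A=\{0,z\}$, the ratio $g(x,z)/g(x,0)$ has a limit $k(z)$. By (\ref{balayage}), for $h\in\cH$ the number $h(z)/h(0)$ is a convex combination of these ratios with $x\in C_n$. So $h/h(0)=k$ for every $h\in\cH$, including $h=1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmIII} (a) and (b)}]
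For a face $f$, let $\kappa(f)$ be the maximum over its triangles of the probability in lemma \ref{three}. Wilson's forest in $\Lambda_n$ has $8n+4$ trees, and $f$ touches three of them with probability at least $\kappa(f)$. By lemma \ref{euler}, the sum of $\kappa(f)$ over the $4n^2$ faces of $\Lambda_n$ is at most $16n+8$. By stationarity $\E\kappa(f)=0$, and (a) follows from lemma \ref{three}.

For the integers $n\ge4$ in \eqref{poly}, we have $\pi\le n^{b+1}$ on $\Lambda_n$ with probability $1-O(1/n)$. By stationarity and proposition \ref{count}, a given face is $\delta$-good with probability $O(n^{-1/4}(\ln n)^4)$. This probability is therefore $0$ for all $\delta$, and (b) follows from lemma \ref{exists}.
\end{proof}

The series $S(\nu)$ enters through the next lemma. Let $E_n$ be the set of the $8n+4$ edges that leave $\Lambda_n$.

\begin{lem}\label{flux}
Consider an environment with $S(\nu)=\infty$. Let $\xi(e)\ge0$ be jointly stationary with it and satisfy $\E[\xi(e)^2/a(e)]<\infty$ for all $e$. Then $n^{-2}\sum_{e\in E_n}\xi(e)$ tends to $0$ in probability along a subsequence.
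\end{lem}

\begin{proof}
Write $Q=Q_\nu$ and $m=m_\nu$. Choose an edge $e$ at the origin uniformly at random. Let $q$ be the decreasing quantile function of $\xi(e)$, and let $\Theta(u):=\int_u^1q$. The rearrangement inequality gives $\int_0^1q^2/Q\le\E[\xi(e)^2/a(e)]$. Hardy's inequality in the variable $m(u)$ then gives
\begin{equation}\label{hardy}
\int_0^1\frac{\Theta^2\,Q}{m^2}\,du\le4\int_0^1\frac{q^2}{Q}\,du<\infty .
\end{equation}

We claim that $\liminf_{u\to0}u\Theta(u)=0$. Otherwise $\Theta(u)\ge c/u$ for $u\le1/n_0$. Since $\Theta^2\le m\int_0^1q^2/Q$, we have $m(0+)=\infty$, and so $1/m(v)=\int_0^vQ/m^2$. By (\ref{hardy}),
$$\sum_{n\ge n_0}\frac n{m(1/n)}\le\int_0^{1/n_0}\frac{Q(u)}{u^2m(u)^2}\,du<\infty,$$
which contradicts $S(\nu)=\infty$.

Let $u\to0$ along a sequence for which $\eps:=(u+u\Theta(u))^{1/2}\to0$, and put $n:=\lfloor\eps/u\rfloor\to\infty$. The probability that $\xi$ exceeds $q(2u)$ somewhere on $E_n$ is at most $Cnu\le C\eps$. Moreover $\E[\xi(e)\wedge q(2u)]=2uq(2u)+\Theta(2u)\le2\Theta(u)$. So the truncated sum over $E_n$ has mean at most $Cn\eps^2/u\le C\eps n^2$.
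\end{proof}

\begin{proof}[{\bf Proof of (i)$\Rightarrow$(ii) in Theorem \ref{thmII}}]
If $Q_\nu(u)>u^{-4}$ for all small $u$, then $S(\nu)<\infty$. So $Q_\nu(u)\le u^{-4}$ for arbitrarily small $u$, and \eqref{poly} holds with $n=\lfloor u^{-1/3}\rfloor$ and $b=13$. By Theorem \ref{thmIII} (b), the closed cone $\cH\cup\{0\}$ is almost surely generated by two functions $h_1,h_2\in\cH$, possibly equal. Then $\orho(e)\le\max_i|\nabla\ln h_i(e)|\wedge1$, and lemma \ref{cacc} gives
\begin{equation}\label{two}
\sum_{e=\{x,y\}}a(e)\big(\eta(x)^2+\eta(y)^2\big)\orho(e)^2\le36\,\cE(\eta)
\end{equation}
for all finitely supported $\eta$.

We now build cutoff functions of small energy. For a stationary function $u$, put $\overline\cE(u):=\sum_{i=1,2}\E[a(0,e_i)(u(e_i)-u(0))^2]$, where $e_1,e_2$ are the unit vectors. Let $Z_k:=\{x;\ \pi(x)\le k\}$. Fix $k$, and for $N\ge k$ set
$$f_N(x):=P_x(\otau_{Z_k}<\otau_{\Z^2\setminus Z_N}).$$
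This function equals $1$ on $Z_k$, is harmonic in $Z_N\setminus Z_k$ and vanishes off $Z_N$. It increases to $f(x):=P_x(\otau_{Z_k}<\infty)$. Since $a(0,y)f_N(0)\le N$, stationarity allows a summation by parts, and
$$\overline\cE(f_N)=-\E[f_N(0)\Delta f_N(0)]=-\E[\1_{Z_k}(0)\Delta f_N(0)]\ \longrightarrow\ \theta:=-\E[\1_{Z_k}(0)\Delta f(0)]\in[0,k].$$
By Fatou's lemma $\overline\cE(f)\le k$, so lemma \ref{flux} applies to $\xi:=a|\nabla f|$. As $f$ is harmonic off $Z_k$, the ergodic theorem gives
$$\sum_{e\in E_n}\xi(e)\ge-\sum_{x\in\Lambda_n}\Delta f(x)=(4\theta+o(1))\,n^2 .$$
Hence $\theta=0$, that is, $\overline\cE(f_N)\to0$.

Take $\eta=f_N\1_{\Lambda_n}$ in (\ref{two}). The edges of $E_n$ contribute at most $(8n+4)N$ to $\cE(\eta)$. Take expectations, divide by $4n^2$ and let $n\to\infty$. This yields
$$\sum_{i=1,2}\E\big[\1_{Z_k}(0)\,a(0,e_i)\,\orho(\{0,e_i\})^2\big]\le36\,\overline\cE(f_N).$$
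Letting $N\to\infty$ and then $k\to\infty$, we find that $\rho$ vanishes almost surely.
\end{proof}

\section{Recurrent graphs}\label{recurrent}

\subsection{The Green kernel and the dual graph}

Suppose that the walk is recurrent, and let $g_0$ be the symmetric Green function of the walk killed at $0$. Then $g_0(x,y)=g_0(x,x)P_y(\otau_x<\otau_0)\le g_0(x,x)$. Let $\Phi$ be the set of pointwise limit points of $g_0(\cdot,y)$ as $|y|\to\infty$.

The unit current from $y$ to $y'$ along the oriented edge $(x,x')$ is
$$i_{y,y'}(x,x')=a(x,x')\big(v(x)-v(x')\big),\qquad v:=g_0(\cdot,y)-g_0(\cdot,y').$$
We use the following facts, for which see \cite{BLPS} or \cite[chapters 4 and 10]{LP}. The weighted uniform spanning forest $\cU$ of a recurrent graph is almost surely one tree. The current $i_{y,y'}(e)$ is the expected signed number of passages through $e$ of the path from $y$ to $y'$ in $\cU$. Finally $P(e\in\cU)=a(e)R_{\rm eff}(e)$, where $R_{\rm eff}(e)$ is the effective resistance between the ends of $e$.

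\begin{lem}\label{dual}
Suppose that the walk is recurrent.
\begin{enumerate}[(a)]
\item The set of limit points of $H_A(y,\cdot)$ is an affine image of $\Phi$. The harmonic measure exists if and only if $\Phi$ has one element.
\item For $\varphi,\varphi'\in\Phi$, the harmonic conjugate of $\varphi-\varphi'$ is a bounded harmonic function on the dual graph. It is constant only if $\varphi=\varphi'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $z\in A$, let $u(y):=P_y(X_{\otau_A}=z)$. Then
\begin{equation}\label{repr}
u(y)=u(0)-\sum_{w\in A\setminus\{0\}}\Delta u(w)\,g_0(w,y),
\end{equation}
because the difference of the two sides is bounded, harmonic off $0$ and zero at $0$. This gives the first claim and one implication. The other follows from $g_0(x,y)=g_0(x,x)H_{\{0,x\}}(y,x)$ for $y\ne0,x$.

(b) Let $y,y'\to\infty$ along sequences that give $\varphi$ and $\varphi'$. Then $i_{y,y'}$ converges to the current $i$ of the harmonic function $\varphi-\varphi'$. Since $i$ has no divergence, there is a function $\psi$ on the faces, the harmonic conjugate, whose increment across $e$ from right to left is $i(e)$. The sum of $i/a$ around each face is zero, so $\psi$ is harmonic on the dual graph. If $\psi$ is constant, then so is $\varphi-\varphi'$, which vanishes at $0$.

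Fix a dual path $\beta$ from a face $f$ to a face $f'$. Let $N$ be the signed number of crossings of $\beta$ by the path from $y$ to $y'$ in $\cU$. Then $|N|$ is at most the length of $\beta$, and $|\psi(f)-\psi(f')|=\lim|E[N]|$. Given $\cU$, choose $n$ so that $\Lambda_{n-1}$ contains the corners of the faces of $\beta$ and all the paths of $\cU$ between them. If $y,y'\notin\Lambda_n$, all the crossings occur on a single subpath, which joins two points of $C_n$ through $\Lambda_{n-1}$. This subpath cuts the square $[-n,n]^2$ into two parts, so $|N|\le1$. By Fatou's lemma, $|\psi(f)-\psi(f')|\le1$.
\end{proof}

\subsection{An environment without harmonic measure}

\begin{prop}\label{example}
If $S(\mu)<\infty$, there is an environment with marginal $\mu^*$ in which, almost surely, the walk is recurrent and the harmonic measure does not exist.
\end{prop}

\begin{proof}
We construct a stationary path through all the vertices, and we put the large resistances on the edges that join distant parts of it.

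{\bf Choice of the scales.}
Let $Q_j:=Q_\mu(2^{-j})$ and $M_k:=\sum_{j=1}^k2^{-j}Q_j$. Since $m_\mu(1/n)\le M_k$ for $n\le2^k$, the hypothesis gives $\sum_k4^k/M_k<\infty$. Put $k_1:=1$ and $k_{i+1}:=\min\{k;\ M_k\ge2M_{k_i}\}$. For $i\ge2$ let $B_i:=M_{k_i}-M_{k_{i-1}}$. Then $M_{k_{i+1}-1}<2M_{k_i}\le4B_i$, and so
\begin{equation}\label{scales}
\sum_{i\ge2}4^{k_{i+1}}/B_i<\infty .
\end{equation}
Let $I_i:=\{j\in(k_{i-1},k_i];\ Q_j\ge B_i/2\}$. The other indices of $(k_{i-1},k_i]$ contribute at most $B_i/2$ to $B_i$. For $j\in I_i$ put $w_j:=\lceil4Q_j/B_i\rceil$. Using also $2^{-j}Q_j\le B_i$, we get
\begin{equation}\label{gaps}
w_j\le6Q_j/B_i,\qquad w_j\le2^{k_i+2},\qquad\sum_{j\in I_i}2^{-j}w_j\ge2 .
\end{equation}

For $i\ge2$, let $\Pi_i\subset\Z$ be a stationary renewal process whose gaps have i.i.d.\ \emph{types}. A gap has type $j\in I_i$ with probability proportional to $2^{-j}$, and its length is then $w_j$. By (\ref{gaps}), there are at most $2^{-j-1}$ gaps of type $j$ per unit length. Let $\Pi_0=\Pi_1=\Z$, with gaps of type $0$.

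Let $\Z^2$ act through its first coordinate on the $\Pi_i$ with $i$ even, and through its second coordinate on the others. Take the $\Pi_i$ independent and then pass to an ergodic component. Each $\Pi_i$ is ergodic, so almost every component preserves their individual laws. By the Borel--Cantelli lemma, the labels
$$s(x):=\max\{i\hbox{ even};\ x\in\Pi_i\},\qquad t(y):=\max\{i\hbox{ odd};\ y\in\Pi_i\}$$
are finite.

{\bf Construction of two trees.}
Join $v=(x,y)$ to $(x+1,y)$ if $t(y)>s(x)$, and to $(x,y+1)$ otherwise. This defines a directed forest $\cT$. Let $\cT^*$ consist of the dual edges that do not cross $\cT$. If we identify the face centred at $v+(\frac12,\frac12)$ with $v$, then $\cT^*$ obeys the same rule with steps to the left and downwards.

Call $s(x)\vee t(y)$ the \emph{stage} of $v$. It does not decrease along directed paths. Let $\cP(v)$ be the set of vertices whose directed path in $\cT$ contains $v$. Suppose that the stage $i$ of $v$ is odd, and let $y^-$ be the point of $\Pi_i$ preceding $y$. A directed path that ends at $v$ meets no column of $\Pi_{i+1}$. It does not meet the row $y^-$ either, since it could leave that row only at a stage larger than $i$. Hence
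\begin{equation}\label{past}
|\cP(v)|\le(y-y^-)\,2^{k_{i+1}+2}.
\end{equation}
Give the edge of $\cT$ leaving $v$ the type of the gap $(y^-,y)$. For even stages, exchange rows and columns. For $\cT^*$, use the following gap in place of the preceding one.

All pasts are finite and every vertex has one outgoing edge, so neither forest contains a two-sided infinite path. If one of them were disconnected, the other would contain such a path or a cycle. So both are trees, and in each of them any two vertices lie in a common past.

{\bf Construction of the path.}
Consider the square lattice $L:=\frac12\Z^2+(\frac14,\frac14)$. Its edges that cross neither $\cT$ nor $\cT^*$ form the contour of $\cT$. Each vertex of $L$ lies on two of them. By induction on $|\cP(v)|$, the contour visits the $4|\cP(v)|$ points of $\cP(v)+(\pm\frac14,\pm\frac14)$ consecutively, entering and leaving on the two sides of the outgoing edge of $v$. The same holds for $\cT^*$. So the contour is a single two-sided path $\gamma$ through all the vertices of $L$. We orient it with $\cT$ on its left.

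For an edge $e$ of $L$, let $\ell(e)$ be the distance along $\gamma$ between its ends. Give the edges of $\gamma$ the type $-1$, and give every other edge the type of the edge of $\cT$ or $\cT^*$ that it crosses. If $e$ crosses the edge leaving $v$, then $\ell(e)\le4|\cP(v)|+1$. By (\ref{past}), $\ell$ is bounded on the edges of type $0$, and
\begin{equation}\label{length}
\ell(e)\le17\,w_j2^{k_{i+1}}\quad\hbox{if $e$ has type }j\in I_i .
\end{equation}
Identify $L$ with $\Z^2$ by a dilation, and translate by an independent uniform element of $\{0,1\}^2$. The result is stationary and ergodic. A unit cell of the original lattice carries one edge of $\cT$ and one of $\cT^*$, each crossed by two edges of $L$, and it carries four edges of $L$ in each direction. Hence a given edge has type $j\ge1$ with probability at most $2^{-j-1}$.

{\bf The conductances.}
Let the $V(e)$ be independent and uniform on $(0,1)$. If $e$ has type $j$, put
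$$U(e):=\P({\rm type}(e)>j)+V(e)\,\P({\rm type}(e)=j),\qquad a(e):=1/Q_\mu(U(e)).$$
Each $U(e)$ is uniform, so this is an environment with marginal $\mu^*$. For both directions of $e$ we have $0<\P(e\in\gamma)<1$, because $\gamma$ contains no full line. Hence $a\ge c$ on $\gamma$ and $a\le C$ off $\gamma$. On an edge of type $j\ge1$ we have $U(e)\le2^{-j}$, so $a(e)\le1/Q_j$. By (\ref{length}), (\ref{gaps}) and (\ref{scales}),
\begin{equation}\label{variance}
\E[a(e)\ell(e)^2;\ e\notin\gamma]\le C+C\sum_{i\ge2}\frac{4^{k_{i+1}}}{B_i^2}\sum_{j\in I_i}2^{-j}Q_j<\infty .
\end{equation}

{\bf Recurrence and failure of the limit.}
Write $\gamma=(\gamma_k)_{k\in\Z}$ with $\gamma_0=0$. Let $F_k$ be the set of edges from $\{\gamma_l;\ l\le k\}$ to its complement, and let $c_k:=\sum_{e\in F_k}a(e)\ell(e)$. An edge $e$ lies in $\ell(e)$ of the sets $F_k$, and each $F_k$ contains one edge of $\gamma$. By (\ref{variance}) and the mass transport principle, $c_k<\infty$ almost surely. The successor map of $\gamma$ is an equivariant bijection of $\Z^2$, so the sequence $(c_k)$ is stationary. Therefore $\sum1/c_k$ diverges in both directions. By the Cauchy--Schwarz inequality,
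$$\cE(u)\le\sum_kc_k\big(u(\gamma_{k+1})-u(\gamma_k)\big)^2$$
for every $u$. The Dirichlet principle shows that the walk is recurrent.

Since $a\ge c$ on $\gamma$, we have $|i_{y,y'}(e)|\le P(e\in\cU)\le Ca(e)\ell(e)$, which is summable over $F_0$. Every path from $\gamma_{-n}$ to $\gamma_n$ has one net passage through $F_0$, so $\sum_{e\in F_0}i_{\gamma_{-n},\gamma_n}(e)=1$. If $\Phi$ had one element, each term would tend to $0$ as $n\to\infty$. This contradicts dominated convergence, and lemma \ref{dual} (a) concludes the proof.
\end{proof}

\subsection{The existence of the harmonic measure}

\begin{proof}[{\bf End of the proof of Theorem \ref{thmII}}]
Clearly (ii) implies (iii). If $S(\nu)<\infty$, apply proposition \ref{example} with $\mu=\nu$. The dual environment has marginal $\nu$, and by lemma \ref{dual} it carries a nonconstant bounded harmonic function. So (iii) implies (i).
\end{proof}

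\begin{proof}[{\bf Proof of Theorem \ref{thmI}}]
Suppose that both series diverge. By Theorem \ref{thmII}, almost surely neither the graph nor its dual has a nonconstant positive harmonic function. The harmonic measure then exists, by proposition \ref{martin} if the walk is transient and by lemma \ref{dual} if it is recurrent.

If $S(\nu^*)<\infty$, proposition \ref{example} with $\mu=\nu^*$ gives a recurrent counterexample. If $S(\nu)<\infty$, the preceding proof gives an environment with marginal $\nu$ and a nonconstant bounded harmonic function. It is transient, and it is a counterexample by proposition \ref{martin}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmIII} (c)}]
In the transient case, combine part (b) with proposition \ref{martin}. In the recurrent case, apply part (a) to the dual environment. Modulo constants, its bounded harmonic functions form a space of dimension at most one. By lemma \ref{dual}, the set $\Phi$ lies on a line, and so do its affine images.
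\end{proof}

\begin{proof}[Proof of proposition \ref{iid}]
Choose $\delta$ so that $\{a(e)\ge\delta\}$ and $\{a(e)\le1/\delta\}$ both have probability larger than $1/2$. By \cite[Theorem 11.1]{Kes}, in supercritical percolation a $6n\times2n$ rectangle has $cn$ disjoint open crossings in the long direction, outside an event of probability $Cne^{-cn}$. Apply this to the four rectangles that form the annulus $\Lambda_{3n}\setminus\Lambda_{n-1}$, and use the Borel--Cantelli lemma. Let $\chi$ be any square-summable function on the open edges. By the Cauchy--Schwarz inequality, for large $n$ each rectangle has a crossing along which $\sum|\chi|$ is at most $C$ times the $\ell^2$ norm of $\chi$ on the annulus. So there are open circuits around $\Lambda_{n-1}$ along which $\sum|\chi|\to0$.

First declare open the duals of the edges with $a\le1/\delta$. A flow of finite energy is square-summable on these edges, so it sends no current to infinity. Hence the cluster is recurrent. Next declare open the edges with $a\ge\delta$. The function $u$ of (\ref{repr}), with a vertex of the cluster in place of $0$, has finite energy. So its oscillation tends to $0$ on a sequence of circuits, which lie in the infinite cluster and surround $A$ for large $n$. By recurrence, the values of $u$ outside such a circuit are averages of its values on the circuit. So $u$ has a limit at infinity.
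\end{proof}

\section{Proof of proposition \ref{count}}\label{proofcount}

We may assume that the walk is transient and that $n$ is large. Constants depend only on $\delta$ and $b$. We first bound the number of good faces inside a contour in terms of its size for the Harnack distance. We then find long paths of small Harnack length, and we use them to cut $\Lambda_n$ into regions with small contours.

\begin{lem}\label{unimodal}
Let $B$ be a box, $x,x'\in B$ and $\lambda>0$. There are no four points $y$ of $\partial B$, in cyclic order, at which $k_y(x')-\lambda k_y(x)$ is alternately positive and negative.
\end{lem}

\begin{proof}
Let $g_B$ be the symmetric Green function of the walk killed outside $B$, and put $u:=g_B(x',\cdot)-\lambda g_B(x,\cdot)$. The quantity in the statement equals $a(y,\hat y)u(\hat y)$, where $\hat y$ is the neighbour of $y$ in $B$. By the maximum principle, every component of $\{u>0\}$ contains $x'$ and every component of $\{u<0\}$ contains $x$. Alternating signs would thus give two disjoint paths in $B$ that join interlaced pairs of boundary points.
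\end{proof}

A set $\Sigma$ \emph{encloses} a set $V$ if every infinite self-avoiding path that starts in $V$ meets $\Sigma$, possibly at its first vertex.

\begin{lem}\label{contour}
There is $\eps=\eps(\delta)\in(0,1)$ with the following property. Let $D\ge1$, and let $\cS$ be a finite set of $\delta$-good faces whose corners lie within $\rho$-distance $D$ of a vertex $x_0$. Suppose that these corners are enclosed by a finite set $\Sigma$, which is the union of $r\le e^D$ sets of $\rho$-diameter at most $\eps$. Then $|\cS|\le CrD^3$.
\end{lem}

\begin{proof}
Let $V$ be the set of corners. From $V$, the walk can reach only finitely many vertices before it hits $\Sigma$. Take a box $B$ containing these vertices, $\Sigma$ and $x_0$. By compactness we can take it so large that
$$\big|\ln\big(k_y(x')/k_y(x)\big)\big|\le\rho(x,x')+\eps\qquad\hbox{for } y\in\partial B\hbox{ and }x,x'\in V\cup\Sigma\cup\{x_0\}.$$
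Put $h_y:=k_y/k_y(x_0)$, so that $|\ln h_y|\le D+1$ on $V$.

{\bf Reduction to $CrD$ boundary points.}
Partition $\Sigma$ into sets $\Sigma_1,\dots,\Sigma_r$ of diameter at most $\eps$, and pick $v_j\in\Sigma_j$. Let $u_j(x):=P_x(X_{\otau_\Sigma}\in\Sigma_j)$ and $M_j:=\max_Vu_j$. Discard the indices with $M_j=0$, and put $c_j(y):=M_jh_y(v_j)$. By optional stopping, on $V$ the function $h_y$ is within a factor $e^{2\eps}$ of $\sum_jc_j(y)u_j/M_j$. In particular this sum is at least $e^{-D-3}$, and $c_j(y)\le e^{D+3}$. Let $\tilde c_j:=c_j\vee(\eps e^{-2D-3})$. Since $r\le e^D$, on $V$ the function $h_y$ is within a factor $e^{3\eps}$ of $\sum_j\tilde c_j(y)u_j/M_j$.

The values of $\ln\tilde c_j$ lie in an interval of length $3D+6+\ln(1/\eps)$. By lemma \ref{unimodal} for the pair $x_0,v_j$, almost every level is crossed at most twice as $y$ goes around $\partial B$. So the total variations of the functions $\ln\tilde c_j$ add up to at most $C_\eps rD$. Cut $\partial B$ into at most $C_\eps rD$ arcs, on each of which these variations add up to at most $\eps$. Let $Y$ contain one point of each arc. For every $y\in\partial B$ there is then $y'\in Y$ such that $h_y$ and $h_{y'}$ are within a factor $e^{7\eps}$ on $V$.

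For each face of $\cS$, fix a triangle $T$ as in definition \ref{good}. By multilinearity, $J_T$ exceeds $\delta$ at some triple of the functions $h_y$. The entries of these determinants are at most $e^{1/\delta+1}$. So if $\eps$ is small enough in terms of $\delta$, then $J_T\ge\delta/2$ at some triple with indices in $Y$. We fix $\eps$ in this way.

List $Y$ counterclockwise as $y_0,\dots,y_p$. Since $J_T$ is twice a signed area, its sum over the counterclockwise triples of a triangulation of the polygon $Y$ does not depend on the triangulation. All the terms are nonnegative by (\ref{fomin}), and every triple belongs to some triangulation. Therefore
\begin{equation}\label{fan}
\sum_{i=1}^{p-1}J_T(h_{y_0},h_{y_i},h_{y_{i+1}})\ge\delta/2,\qquad p\le CrD .
\end{equation}

{\bf The contribution of one triple.}
Fix $i$ and write $(f_0,f_1,f_2):=(h_{y_0},h_{y_i},h_{y_{i+1}})$. For $s=(s_1,s_2)\in{\mathbb R}^2$, put $s_0:=0$ and $F_s:=\sum_je^{s_j}f_j$. Wilson's forest for the $F_s$-transform covers $B$ with three trees. By (\ref{fomin}) and lemma \ref{euler},
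\begin{equation}\label{six}
\sum_{T}\det\big(e^{s_j}f_j(x_l)/F_s(x_l)\big)\le6,
\end{equation}
where $T=(x_1,x_2,x_3)$ runs over the chosen triangles. All the terms are nonnegative.

For a given $T$, consider the $s$ such that $|s_j+\ln(f_j(x_1)/f_0(x_1))|\le1/2$ for $j=1,2$. They form a unit square inside $[-2D-3,2D+3]^2$. On this square $e^{s_j}f_j(x_1)/F_s(x_1)\ge1/(3e)$ and $F_s(x_1)/F_s(x_l)\ge e^{-1/\delta-1}$. So the term of $T$ in (\ref{six}) is at least $cJ_T(f_0,f_1,f_2)$ there. Integrating (\ref{six}) over the large square, we get $\sum_TJ_T(f_0,f_1,f_2)\le CD^2$. Summing over $i$ and using (\ref{fan}) gives $|\cS|\le CrD^3$.
\end{proof}

From now on we assume that $\pi\le n^b$ on $\Lambda_n$, and we put
$$W:=\{w\in\Lambda_n;\ g(w,w)\le n^4\}.$$
The \emph{$\orho$-length} of a path is the sum of $\orho$ over its edges.

\begin{lem}\label{short}
Every $w\in W$ is joined to $C_n$ by a path in $\Lambda_n$ of $\orho$-length at most $C\sqrt n\ln n$.
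\end{lem}

\begin{proof}
By (\ref{balayage}), every edge $e$ of $\Lambda_n$ satisfies $\orho(e)\le\max_{v\in C_n}|\nabla\ln g(\cdot,v)(e)|\wedge1$. Summing lemma \ref{cacc} over these $8n$ superharmonic functions, we obtain
\begin{equation}\label{sumcacc}
\sum_{e=\{x,y\}\subset\Lambda_n}a(e)\big(\eta(x)^2+\eta(y)^2\big)\orho(e)^2\le144\,n\,\cE(\eta).
\end{equation}
Let $l(x)$ be the least $\orho$-length of a path from $w$ to $x$ in $\Lambda_n$. Put $\lambda:=24\sqrt n$ and $K:=\lfloor\min_{C_n}l/\lambda\rfloor$. We may assume that $K\ge1$. Let $A_k$ be the sum of $a(e)\orho(e)^2$ over the edges of $\Lambda_n$ with an endpoint in $\{l\le k\lambda\}$.

For $0\le k<K$, let $\eta_k:=0\vee\big((k+1-l/\lambda)\wedge1\big)$ on $\Lambda_n$ and $\eta_k:=0$ elsewhere. This function vanishes on $C_n$, so $\cE(\eta_k)\le A_{k+1}/\lambda^2$. By (\ref{sumcacc}), $A_k\le A_{k+1}/4$. Since $\eta_0(w)=1$,
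$$n^{-4}\le1/g(w,w)\le\cE(\eta_0)\le A_1\le4^{1-K}A_K\le4^{1-K}|\Lambda_n|\,n^b .$$
Hence $K\le C\ln n$.
\end{proof}

\begin{lem}\label{regions}
Let $F$ be a spanning forest of $\Lambda_n$ with at most $K$ trees, which contains all but at most $K$ edges of the cycle $C_n$. After discarding at most $4K$ faces, the faces of $\Lambda_n$ can be split into at most $17K$ groups with the following property. The corners of each group are enclosed by a subset of $\Lambda_n$ made of at most two paths of $F$ and four more vertices.
\end{lem}

\begin{proof}
Complete $F$ to a spanning tree by adding fewer than $K$ edges, which we call links. The duals of the edges outside this tree form a tree $F^*$ on the faces of $\Lambda_n$ and the outer face. The outer face has degree at most $K$ in $F^*$. Mark the outer face and the faces next to a link. Then mark the branch points of the subtree of $F^*$ that they span. At most $4K$ faces are marked.

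The groups are the components of $F^*$ that remain when the marked faces are removed. There are at most $16K+K$ of them. Each is attached to the marked faces by at most two edges of $F^*$, since otherwise it would contain a branch point.

For a group $R$, consider the edges that border exactly one face of $R$, and let $\Sigma$ be the set of their endpoints. These edges form a graph with even degrees. None of them is a link, so all but at most two belong to $F$. Those in $F$ form a forest with at most four vertices of odd degree, which is a union of at most two paths. If a corner of $R$ is not in $\Sigma$, then its four faces are in $R$, and so its neighbours are again corners of $R$. Hence $\Sigma$ encloses the corners of $R$.
\end{proof}

\begin{proof}[Proof of proposition \ref{count}]
We build a spanning forest $F$ of $\Lambda_n$ in three steps.
\begin{enumerate}[1.]
\item Remove $O(\sqrt n)$ edges from the cycle $C_n$, leaving arcs with at most $\sqrt n$ edges each.
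\item Take a forest of $\orho$-shortest paths to $C_n$ in $\Lambda_n$, rooted at the vertices of $C_n$, and add the paths of this forest that start in $W$. Let $V_1\supset W\cup C_n$ be the set of vertices used so far.
\item Take as new roots the points of $\lceil n^{3/4}\rceil\Z^2$ in $\Lambda_n\setminus V_1$. Join each remaining vertex to a neighbour that is closer, in graph distance, to the union of $V_1$ and the new roots.
\end{enumerate}
The forest $F$ has $O(\sqrt n)$ trees. By lemma \ref{short}, every path of $F$ consists of $O(n^{3/4})$ vertices outside $V_1$ and of at most one subpath in $V_1$, whose $\orho$-length is $O(\sqrt n\ln n)$.

Let $\eps$ be given by lemma \ref{contour}. Since $\eps<1$, a path of $\orho$-length $L$ can be cut into at most $1+L/\eps$ pieces of $\rho$-diameter at most $\eps$. Apply lemma \ref{regions} with $K=O(\sqrt n)$, and consider one group with its enclosing set $\Sigma$. Then $\Sigma$ is covered by $r=O(n^{3/4})$ sets of $\rho$-diameter at most $\eps$, and $\Sigma\cap W$ is covered by $O(\sqrt n\ln n)$ such sets.

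Let $x$ be a corner of a $\delta$-good face of the group. The walk from $x$ hits $\Sigma$, so some $w\in\Sigma$ satisfies $P_x(\otau_w<\infty)\ge1/|\Lambda_n|$. By (\ref{green}) and the symmetry of $g$,
$$P_x(\otau_w<\infty)\,g(w,w)=P_w(\otau_x<\infty)\,g(x,x).$$
This has two consequences. First $g(w,w)\le|\Lambda_n|/\delta\le n^4$, so that $w\in W$. Second $P_w(\otau_x<\infty)\ge\delta n^{-b}/|\Lambda_n|$, so that $\rho(x,w)\le C\ln n$ by (\ref{hit}).

The good faces of the group therefore fall into $O(\sqrt n\ln n)$ classes, and the corners of each class lie within $\rho$-distance $D=C\ln n$ of a single vertex. We may take $e^D\ge r$. By lemma \ref{contour}, each class has $O(n^{3/4}(\ln n)^3)$ faces. There are $O(\sqrt n)$ groups and $O(\sqrt n)$ discarded faces. So the number of $\delta$-good faces of $\Lambda_n$ is at most
$$C\sqrt n\cdot\sqrt n\ln n\cdot n^{3/4}(\ln n)^3=Cn^{7/4}(\ln n)^4 .$$
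\end{proof}

\end{document}
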